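# Height offsets and phase coexistence for convex random surfaces in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an integer-valued random surface on $\mathbb Z^d$ with a translation-invariant, convex, nearest-neighbour potential. Does its slope determine its phase? Sheffield proved that it does when $d=2$ or when the slope is irrational, and left the remaining cases open. We show that the answer is negative in every dimension $d\ge3$.

- There are even, uniformly convex potentials, exponentially close to the discrete Gaussian one, with two ergodic minimal gradient Gibbs measures of slope zero. The two phases differ by their mean height modulo $1$.
- There are such potentials for which the surface confined between two walls has several Gibbs measures, with magnetisation arbitrarily close to $1/2$. Thus the planar uniqueness theorem of Mihailescu and Peled fails in each $d\ge3$, and their bound $1/2$ is sharp.

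Both phenomena occur at high temperature. They come from a change of sign of the periodic potential that the integers induce at large scales.

## 1. Introduction

### 1.1. Main result

We work on $\mathbb Z^d$ with height functions $\phi:\mathbb Z^d\to\mathbb Z$ and formal Hamiltonian
$$H(\phi)=\sum_{x\sim y}V(\phi_y-\phi_x),$$
where $V:\mathbb Z\to\mathbb R$ is even and convex. The phases of this model are its **ergodic minimal gradient Gibbs measures** (see Section 2.2).

Sheffield [She05] proved that such a phase is determined by its slope if $d=2$, or if the slope has an irrational coordinate. He also gave a counterexample in $d=3$ for an interaction that is only $2\mathbb Z^3$-periodic [She05, Section 8.8]. For translation-invariant interactions, the question at rational slopes in $d\ge3$ was left open; see the recent account in [AGP26, Section 1].

We answer it with an explicit family. For $\beta>0$, set
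$$t:=\frac1{4d},\qquad a:=\frac{\pi t}{d}-\frac{3t^2}{5d},\qquad \varepsilon_*:=e^{-a/\beta},$$
and for $0\le\varepsilon\le\varepsilon_*$ let
$$V_\varepsilon(k):=\frac\beta2k^2-\log\big(1-\varepsilon\cos(tk)\big). \tag{1.1}$$
The potential $V_0$ is that of the integer-valued Gaussian free field. For small $\beta$, the second differences of $V_\varepsilon$ are at least $\beta-8\varepsilon_*\ge\beta/2$, so $V_\varepsilon$ is uniformly convex.

**Theorem 1.1.** *Let $d\ge3$. There exists $\beta_0(d)>0$ such that for every $\beta<\beta_0$ there is $\varepsilon\in[0,\varepsilon_*]$ for which $V_\varepsilon$ has at least two ergodic minimal gradient Gibbs measures of slope zero.*

*They are the gradients of two ergodic Gibbs measures with finite variance, whose mean heights are either*

*(a) $0$ and $1/2$, or*

*(b) $m$ and $-m$, for some $0<m<1/2$.*

The particular segment (1.1) plays no special role. Let $\mathcal V_\beta$ be the set of even convex $V$ with $|V(k)-\beta k^2/2|\le1$ for all $k$. We prove the same conclusion for some potential on *every* pointwise continuous path from $V_0$ to $V_{\varepsilon_*}$ in $\mathcal V_\beta$.

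### 1.2. Surfaces between two walls

Restrict the heights to $\{-S,\dots,S\}$ and let $\mu_S^\pm$ be the maximal and minimal Gibbs measures of this confined model. Mihailescu and Peled [MP26] proved that $\mu_S^+=\mu_S^-$ in $d=2$ for every even convex potential. They also obtained the following bound, which we shall use.

**Theorem 1.2** (Mihailescu–Peled [MP26]). *Let $d\ge2$, let $S\ge1$ be an integer, and let $V$ be even and convex. Every Gibbs measure $\mu$ of the confined model satisfies $|\mu(\phi_0)|<1/2$.*

Their examples of non-uniqueness require $d$ to be large. Our second result covers all $d\ge3$.

**Theorem 1.3.** *Let $d\ge3$, $\beta<\beta_0(d)$ and $V=V_{\varepsilon_*}$. For all sufficiently large $S$,*
$$\mu_S^+(\phi_0)=-\mu_S^-(\phi_0)\ \ge\ \tfrac12-C\beta^{1/8}>0,$$
*where $C$ depends only on $d$. In particular, the constant $1/2$ in Theorem 1.2 cannot be lowered in any dimension $d\ge3$.*

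### 1.3. Motivations and earlier work

1. *Classification of phases.* Adhikari, Gheissari and Peled [AGP26] prove uniqueness when the slope vanishes in two directions along which the potential is even and the temperature is low. Theorem 1.1 shows that their temperature assumption cannot be removed in any $d\ge3$.

2. *Half-integer surfaces.* In high dimension, a uniform Lipschitz function mostly takes two consecutive values [Pel17]. The examples of [MP26] rest on a mechanism of this kind, through [PS20]. It needs a large coordination number. Our surfaces instead fluctuate over many levels, and only their large-scale average is pinned.

3. *Preroughening.* In the physics literature, a change of sign of an effective sine-Gordon coupling produces *disordered flat* phases [dNR89], as well as phases with a continuously varying mean height [WP96]. Our proof realises this scenario within the class of convex nearest-neighbour potentials.

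### 1.4. Idea of the proof

The mean height $m$ of a localised phase is visible modulo $1$ in its gradient. If the phase is unique, the symmetry $\phi\mapsto-\phi$ forces $m\in\frac12\mathbb Z$. So it suffices to move $m$ from $0$ to $1/2$ along a path of potentials, without ever losing localisation.

Section 3 gives a **localisation bound** that is uniform over $\mathcal V_\beta$. Reflection positivity through bonds, used in [FSS76], is not available here. We use instead the monotonicity of the spectral measure across axis and diagonal mirrors, in the spirit of [ADC21, Section 5]. We claim no novelty for that method.

Section 4 **selects the offset**. We smooth the field and expand the integer constraint in charges, as in [FS81, GM82]. For $V_0$ the cheapest charge is a unit charge on one site. It has a positive weight, which favours $m=0$. The perturbation in (1.1) lets a unit charge pass a small fraction of itself to a neighbour, at the cost of a factor $-\varepsilon/2$. The value $\varepsilon_*$ is chosen so that it pays to do this *exactly once*. The leading weight is then negative, which favours $m=1/2$.

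Section 5 concludes with a continuity argument of the type introduced in [KS82].

## 2. Preliminaries

From now on $d\ge3$ and $\beta\le1$. Unless stated otherwise, constants $c,C>0$ depend only on $d$.

### 2.1. Discrete calculus and the Green's function

We orient each edge and write $\nabla$ for the gradient, $\nabla^*$ for its adjoint, and $-\Delta=\nabla^*\nabla$. The operator
$$P:=I+\frac{\Delta}{4d}$$
is the kernel of the lazy random walk, and its spectrum lies in $[0,1]$. Let $G$ be the Green's function of $-\Delta$ on $\mathbb Z^d$, and $g:=G(0)$.

The expected number of visits of simple random walk to its starting point is $2dg$. It equals $1.516\ldots$ for $d=3$ [Wat39] and decreases with $d$. With $-\Delta G=\delta_0$ and the maximum principle, this gives
$$\frac1{2d}<g<\frac{0.8}d,\qquad 0<G(x)\le G(e_1)=g-\frac1{2d}<\frac{0.3}d\quad(x\ne0).\tag{2.1}$$

For $N\ge2$ we use the truncation
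$$G_N:=\frac1{4d}\sum_{n<N}P^n .$$
It has nonnegative entries and range less than $N$. On $\mathbb Z^d$ and on tori it satisfies
$$-\Delta G_N=I-P^N,\qquad G_N\succeq\frac{I+P}{4d}\succeq\frac I{4d}.\tag{2.2}$$
Since $P^n(x,y)\le Cn^{-d/2}$ on $\mathbb Z^d$, we also have, entrywise,
$$0\le G-G_N=P^NG\le CN^{-1/2}.\tag{2.3}$$

### 2.2. Gibbs measures

Gibbs measures are defined by the DLR equations. A *gradient* Gibbs measure is a Gibbs measure on height functions modulo additive constants.

Let $\Lambda_L=\{1,\dots,L\}^d$. For a translation-invariant gradient measure $\pi$, let $\pi_L$ be the law of $\phi|_{\Lambda_L}$ modulo constants. The *slope* of $\pi$ is $(\pi(\phi_{e_i}-\phi_0))_{i\le d}$. Its *specific free energy* is
$$\lim_{L\to\infty}L^{-d}\big(\pi(H_{\Lambda_L})-\mathrm{Ent}(\pi_L)\big),$$
where $H_{\Lambda_L}$ is the sum over edges inside $\Lambda_L$. The measure is *minimal* if it minimises this quantity among measures of the same slope.

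We use the following standard facts [Geo11].

- Almost every ergodic component of a translation-invariant Gibbs measure is Gibbs.
- For finite spin spaces, translation-invariant Gibbs measures are tangent to the pressure.
- By convexity of $V$ and the FKG inequality, $\mu_S^+$ is the limit of the measures with boundary value $S$. It is ergodic and invariant under lattice symmetries. Its image under $\phi\mapsto-\phi$ is $\mu_S^-$, and $\mu_S^+(\phi_0)\ge0$.

### 2.3. Two classical tools

**Theorem 2.1** (Discrete Prékopa–Leindler inequality [KL19, HKS21]). *Let $f_1,\dots,f_4:\mathbb Z^n\to[0,\infty)$ satisfy*
$$f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)\,f_4\big(\lceil\tfrac{x+y}2\rceil\big)\qquad\text{for all }x,y,$$
*with coordinatewise rounding. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.*

**Theorem 2.2** (Cluster expansion [KP86, Uel04], [FV17, Theorem 5.4]). *Consider a countable set of polymers with complex weights $\zeta$ and a symmetric, reflexive incompatibility relation $\nsim$. Suppose that $b>0$ satisfies $\sum_\gamma|\zeta(\gamma)|e^{b(\gamma)}<\infty$ and*
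$$\sum_{\gamma\nsim\gamma'}|\zeta(\gamma)|e^{b(\gamma)}\le b(\gamma')\qquad\text{for all }\gamma'.$$
*Then the sum of $\prod\zeta(\gamma)$ over finite compatible families equals*
$$\exp\Big(\sum_{k\ge1}\sum_{\gamma_1,\dots,\gamma_k}u_k(\gamma_1,\dots,\gamma_k)\prod_j\zeta(\gamma_j)\Big).$$
*The $u_k$ are symmetric, depend only on $\nsim$, satisfy $u_1=1$, and for every $\gamma_1$,*
$$\sum_{k\ge2}k\sum_{\gamma_2,\dots,\gamma_k}|u_k(\gamma_1,\dots,\gamma_k)|\prod_{j\ge2}|\zeta(\gamma_j)|\le e^{b(\gamma_1)}-1.\tag{2.4}$$

## 3. Uniform localisation

In this section $V\in\mathcal V_\beta$. Let $\mathcal S$ be the spectral measure of the centred field under $\mu_S^+$:
$$\mathrm{Cov}(\phi_x,\phi_0)=\int_{(\mathbb R/2\pi\mathbb Z)^d}e^{ik\cdot x}\,\mathcal S(dk).$$
It is finite, and $\mathcal S(\{0\})=0$ by ergodicity. Put
$$\Gamma:=\mu_S^+\big((\phi_{e_1}-\phi_0)^2\big)=\int|e^{ik_1}-1|^2\,\mathcal S(dk).$$

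### 3.1. The spectral measure is monotone across a mirror

Let $(v,\tau)$ be either $(e_1,2e_1)$ or $(e_1-e_j,\,e_1-e_j)$ with $j\ge2$. For $r\in\mathbb Z$, the reflection in the hyperplane $\{v\cdot x=r\}$ is
$$\theta_rx=x-(v\cdot x-r)\tau .$$
It is a lattice symmetry, and no edge joins the two open half-spaces. In a symmetric box with boundary value $S$, the two sides are therefore independent and identically distributed given the heights on the hyperplane. Passing to the limit,
$$\mu_S^+\big(X\,\overline{\theta_rX}\big)\ge0\quad\text{for every local function }X\text{ of the heights in }\{v\cdot x\ge r\}.\tag{3.1}$$

Let $\Pi=\{x\in\mathbb Z^d:v\cdot x=0\}$. Write $k_\parallel=(e^{ik\cdot x})_{x\in\Pi}$, and let $\omega\in(-\pi,\pi]$ represent $k\cdot\tau$. Define
$$\mathcal M:=|e^{i\omega}-1|^2\,\mathcal S .$$

**Lemma 3.1.** *For almost every $k_\parallel$, the conditional law $\mathsf m$ of $\omega$ under $\mathcal M$ satisfies*
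$$\mathsf m(I)/|I|\le \mathsf m(J)/|J|$$
*whenever $I,J$ are non-overlapping intervals in the same half $(0,\pi)$ or $(-\pi,0)$, with $J$ farther from $0$ than $I$.*

*Proof.* Let $f:\Pi\to\mathbb C$ be finitely supported, let $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, and set
$$X_p=\sum_{x\in\Pi}f(x)\big(\phi_{x+(p+1)\tau}-\phi_{x+p\tau}\big),\qquad c_p=\mu_S^+(X_p\overline{X_0})=\int e^{ip\omega}|\hat f|^2\,d\mathcal M .$$
We have $\theta_0X_p=-X_{-p-1}$ and $\theta_{-1}X_p=-X_{-p-2}$. By (3.1), the matrices $(-c_{p+q+1})_{p,q\ge0}$ and $(-c_{p+q+2})_{p,q\ge0}$ are positive semidefinite. The sequence $(c_p)$ is bounded, so the Stieltjes moment theorem gives a finite positive measure $\varrho$ on $[0,1]$ with
$$c_{p+1}=-\int\lambda^p\varrho(d\lambda)\qquad(p\ge0).$$
As $\mathcal M(\omega=0)=0$, the Cesàro means of $c_p$ tend to $0$. Hence $\varrho(\{1\})=0$.

For $\lambda<1$, consider
$$h_\lambda(\omega)=\sum_{p\ge1}\lambda^{p-1}\cos p\omega=\frac{\cos\omega-\lambda}{1-2\lambda\cos\omega+\lambda^2}.$$
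This function decreases in $|\omega|$. It is at least $-1$ and has mean zero, so its $L^1$ norm is bounded uniformly in $\lambda$. Comparing Fourier coefficients, the image of $|\hat f|^2\mathcal M$ under $\omega$ has density
$$\frac1{2\pi}\Big(c_0-2\int h_\lambda(\omega)\varrho(d\lambda)\Big),$$
which is nondecreasing in $|\omega|$. So the claimed inequality holds for this image measure.

The functions $\hat f$ are dense among square-integrable functions of $k_\parallel$. We may thus replace $|\hat f|^2$ by the indicator of any Borel set of values of $k_\parallel$. Disintegrating gives the claim for intervals with rational endpoints. This excludes atoms in the two open halves, so the claim extends to all intervals. ∎

### 3.2. Long waves carry little variance

**Lemma 3.2.** *For $0<r\le\pi$, we have $\mathcal S(|k|_\infty\le r)\le C\,\Gamma r^{d-2}$.*

*Proof.* Let $h=1/(10d)$, and let $[u]$ be the distance from $u$ to $\pi\mathbb Z$. For $r_2,\dots,r_d\le h$, define
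$$Q(r_2,\dots,r_d)=\big\{k:\ [k_1+\dots+k_d-\pi/2]\le h,\ \ [k_j]\le r_j\text{ for }j\ge2\big\}.$$
On $Q(h,\dots,h)$ we have $[k_1-\pi/2]\le0.1$, so $|e^{ik_1}-1|\ge1$. Thus $\mathcal S(Q(h,\dots,h))\le\Gamma$. Fix $r\le h/(2d)$.

*Diagonal mirrors.* Take $\tau=e_1-e_j$. Then $k_\parallel$ consists of $k_1+k_j$ and the $k_i$ with $i\ne1,j$. All the conditions defining $Q$, apart from the one on $[k_j]$, depend only on $k_\parallel$. When they hold, $k_1+k_j$ is within $0.1$ of $\pm\pi/2$ modulo $2\pi$.

The remaining condition $[k_j]\le r_j$ says that $\omega$ is within $2r_j$ of $k_1+k_j$. On this window, $1\le|e^{i\omega}-1|^2\le4$. Apply Lemma 3.1 with $I$ the window for $r_j=r$, and $J$ the outermost interval of length $h$ in the window for $r_j=h$. It shows that lowering $r_j$ from $h$ to $r$ multiplies $\mathcal S(Q)$ by at most $16r/h$. Doing so for $j=2,\dots,d$ gives
$$\mathcal S(Q(r,\dots,r))\le C\,\Gamma r^{d-1}.$$

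*The axis mirror.* Take $\tau=2e_1$, and let
$$A_r=\{k:\ r/2<|k_1|\le r,\ |k_j|\le r\text{ for }j\ge2\}.$$
On $A_r$ we have $r<|\omega|\le2r$. On the other hand, if $|\omega|>\pi-h$ and $|k_j|\le r$ for all $j\ge2$, then $k\in Q(r,\dots,r)$. Lemma 3.1 with $J=\pm(\pi-h,\pi)$ yields
$$cr^2\,\mathcal S(A_r)\le\mathcal M(A_r)\le\frac{4r}h\,\mathcal S(Q(r,\dots,r))\le C\,\Gamma r^d .$$

By lattice symmetry, the shell $\{r/2<|k|_\infty\le r\}$ has mass at most $C\Gamma r^{d-2}$. Summing over dyadic shells and using $\mathcal S(\{0\})=0$ proves the lemma for $r\le h/(2d)$. The region $|k|_\infty>h/(2d)$ has mass at most $C\Gamma$, by the definition of $\Gamma$ and symmetry. ∎

**Lemma 3.3.** *If $S\ge\beta^{-1/2}$, then $\Gamma\le C/\beta$.*

*Proof.* Write $V(k)=\beta k^2/2+R(k)$, and let $p(\beta')$ be the pressure of the confined model with potential $\beta'k^2/2+R(k)$. Since $\mu_S^+$ is tangent to the pressure,
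$$\frac{\beta d}4\,\Gamma\le p(\beta/2)-p(\beta).$$
Keeping the Gaussian factors only on a spanning tree gives $p(\beta/2)\le\log\beta^{-1/2}+C$. Keeping only the configurations with $|\phi|\le\beta^{-1/2}$ gives $p(\beta)\ge\log\beta^{-1/2}-C$. ∎

The symbol of $P$ lies between $0$ and $e^{-c|k|^2}$ on $[-\pi,\pi]^d$. The last two lemmas therefore give a constant $K=K(d)$ such that, for $S\ge\beta^{-1/2}$, the measure $\nu=\mu_S^+$ and its mean $m=\nu(\phi_0)$ satisfy
$$\nu\Big(\big((P^n\phi)_0-m\big)^2\Big)\le\frac{K}{\beta\sqrt{n+1}}\qquad\text{for all }n\ge0.\tag{3.2}$$

### 3.3. Flat states form a compact family

**Definition 3.4.** A **flat state** for $V$ is a translation-invariant Gibbs measure $\nu$ of the unconfined model whose mean $m$ lies in $[0,1/2]$ and which satisfies (3.2).

**Proposition 3.5.**

*(i) Every sequence $S_n\to\infty$ has a subsequence along which $\mu_{S_n}^+$ converges to a flat state, with convergence of the means.*

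*(ii) Let $V^{(n)}\to V$ pointwise in $\mathcal V_\beta$, and let $\nu_n$ be a flat state for $V^{(n)}$. Then a subsequence of $(\nu_n)$ converges to a flat state for $V$, with convergence of the means.*

*Proof.* In (i) the means lie in $[0,1/2)$ by Theorem 1.2. So in both cases, (3.2) with $n=0$ bounds the second moments. This gives tightness and convergence of the means along a subsequence. The bound (3.2) passes to the limit by Fatou's lemma.

For each finite set and each fixed boundary condition, the conditional laws converge in total variation, by dominated convergence. Since the heights are discrete and tight, the DLR equations pass to the limit. ∎

### 3.4. Flat states are close to the torus measure

Identify $\Lambda_L$ with the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$. Let $\mu_L^{\rm per}$ and $\mu_L^{\rm free}$ be the measures on $\mathbb Z^{\Lambda_L}/\mathbb Z$ with weight $e^{-H}$, for periodic and free boundary conditions. We write $\mathrm D(\cdot\,|\,\cdot)$ for relative entropy.

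**Lemma 3.6.** *Let $\nu$ be a translation-invariant Gibbs measure with $\nu(\phi_0^2)<\infty$. Then $\mathrm D(\nu_L\,|\,\mu_L^{\rm per})=O(L^{d-1})$, and the gradient of $\nu$ is minimal.*

*Proof.* In this proof, constants may depend on $\beta$ and $\nu$. Let $\partial$ be the inner boundary of $\Lambda_L$. For $b\in\mathbb Z^\partial$, let $Z(b)$ be the partition function with boundary values $b$, counting only the edges with an endpoint outside $\partial$.

*Upper bound on $Z(b)$.* On any edge, the gradients of $\lfloor\frac{\phi+\phi'}2\rfloor$ and $\lceil\frac{\phi+\phi'}2\rceil$ add up to $\nabla\phi+\nabla\phi'$ and differ by at most $1$. By convexity, this operation does not increase the total energy of the pair. Theorem 2.1 gives $Z(b)Z(-b)\le Z(0)^2$. As $V$ is even, $Z(b)\le Z(0)$.

*Lower bound on $Z(b)$.* With boundary values $0$, each $\phi_x$ is centred. So the expectation of $V(\phi_x-b_y)-V(\phi_x)$ is at most $\beta b_y^2/2+2$. Jensen's inequality gives
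$$Z(b)\ge Z(0)\exp\Big(-C\sum_{y\in\partial}(1+b_y^2)\Big).$$

The set $\partial$ is connected. Summing along a spanning tree of $\partial$, both the periodic and the free partition functions are at most $C^{|\partial|}Z(0)$. Hence, under either measure, the probability that $\phi|_\partial=b$ modulo constants is at least $\exp(-C\sum_{y\in\partial}(1+b_y^2))$.

Given $\phi|_\partial$, the measures $\nu_L$, $\mu_L^{\rm per}$ and $\mu_L^{\rm free}$ have the same conditional law. The relative entropy of $\nu_L$ with respect to either one is thus that of the boundary marginals. This is at most $C\sum_{y\in\partial}\nu(1+\phi_y^2)=O(L^{d-1})$.

Finally, for any gradient measure $\pi$,
$$\pi(H_{\Lambda_L})-\mathrm{Ent}(\pi_L)=\mathrm D(\pi_L\,|\,\mu_L^{\rm free})-\log Z_L^{\rm free}.$$
The relative entropy is nonnegative for every $\pi$, and is $o(L^d)$ for the gradient of $\nu$. This proves minimality. ∎

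## 4. Selection of the offset

The goal of this section is the following statement.

**Proposition 4.1.** *For $\beta$ small enough, every flat state for $V_0$ has mean $m\le C\beta^{1/8}$, and every flat state for $V_{\varepsilon_*}$ has mean $m\ge\frac12-C\beta^{1/8}$.*

We fix $\varepsilon\in\{0,\varepsilon_*\}$ and $N=\lceil\beta^{-3}\rceil$. We work on $\mathbb T$ with $L>10N$ odd, so that $P$ is invertible. The entries of $G_N$ and $P^NG_N$ are then the same as on $\mathbb Z^d$. We write
$$\|f\|^2:=\langle f,G_Nf\rangle,$$
and $o(1)$ denotes a quantity tending to $0$ with $\beta$, uniformly in everything except $d$.

### 4.1. Smoothing turns the integers into a gas of charges

Given $\phi$, define
$$\psi:=P^N\phi+\eta,\tag{4.1}$$
where $\eta$ is an independent centred Gaussian field with covariance $\beta^{-1}P^NG_N$. Like $\phi$, the field $\psi$ is defined modulo a global integer.

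For $q\in\mathbb Z^{\mathbb T}$ and $\sigma\in\{0,\pm1\}^{\rm edges}$, let $|\sigma|$ be the number of edges with $\sigma_e\ne0$, and put
$$\rho=2\pi q+t\nabla^*\sigma,\qquad\zeta(q,\sigma)=\Big(-\frac\varepsilon2\Big)^{|\sigma|}\exp\Big(-\frac{\|\rho\|^2}{2\beta}+i\langle\rho,\psi\rangle\Big).\tag{4.2}$$

**Lemma 4.2.** *If $\phi\sim\mu_L^{\rm per}$, then the density of $\psi$ on $\mathbb R^{\mathbb T}/\mathbb Z$ is proportional to*
$$e^{-\frac\beta2\langle\psi,-\Delta P^{-N}\psi\rangle}F(\psi),\qquad\text{where}\quad F(\psi):=\sum_{q,\sigma}\zeta(q,\sigma)>0 .$$

*Proof.* Using (2.2) on each Fourier mode, one checks that
$$\langle\phi,-\Delta\phi\rangle+\big\langle\psi-P^N\phi,(P^NG_N)^{-1}(\psi-P^N\phi)\big\rangle=\big\langle\phi-\psi,G_N^{-1}(\phi-\psi)\big\rangle+\langle\psi,-\Delta P^{-N}\psi\rangle .$$
The density is therefore proportional to the stated Gaussian factor times the positive sum
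$$\sum_{\phi\in\mathbb Z^{\mathbb T}}e^{-\frac\beta2\langle\phi-\psi,G_N^{-1}(\phi-\psi)\rangle}\prod_e\big(1-\varepsilon\cos(t\nabla_e\phi)\big).$$
Expand the product as $\sum_\sigma(-\varepsilon/2)^{|\sigma|}e^{it\langle\nabla^*\sigma,\phi\rangle}$ and apply Poisson summation in $\phi$. The result is a positive constant times $F(\psi)$. ∎

The *support* of $(q,\sigma)$ consists of the sites with $q_x\ne0$ and the endpoints of the edges with $\sigma_e\ne0$. A **polymer** is a nonzero pair $\gamma=(q,\sigma)$ whose support is connected by steps of length at most $N$. Two polymers are *compatible* if their supports are at distance greater than $N$.

Since $G_N$ has range less than $N$, the weight (4.2) factorises over the components of the support. Hence $F$ is the sum of $\prod\zeta(\gamma)$ over compatible families.

The *size* of $\gamma$ is $n(\gamma)=\sum_x|q_x|+|\sigma|$, and its support has at most $2n(\gamma)$ sites. By the usual bound on connected sets,
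$$\#\{\gamma:\ n(\gamma)=n,\ x\in\mathrm{supp}\,\gamma\}\le N^{Cn}.\tag{4.3}$$

We call $\gamma$ **charged** if $\sum_xq_x\ne0$. The weight of an uncharged polymer does not change when a constant is added to $\psi$.

### 4.2. The cheapest charge uses exactly one edge

The **leading** polymers are defined as follows.

- If $\varepsilon=0$, they are the pairs $(\pm\delta_x,0)$.
- If $\varepsilon=\varepsilon_*$, they are the pairs $\pm(\delta_x,\sigma)$ with $|\sigma|=1$ and $\nabla^*\sigma=\delta_y-\delta_x$ for some $y\sim x$.

In each case, all leading polymers have the same modulus $|\zeta|$, which we denote by $z>0$.

**Lemma 4.3.** *For $\beta$ small enough, every polymer satisfies $|\zeta(\gamma)|\le e^{-cn(\gamma)/\beta}$. Every charged polymer that is not leading satisfies $|\zeta(\gamma)|\le z\,e^{-cn(\gamma)/\beta}$.*

*Proof.* We have $|\zeta(\gamma)|\le e^{-\mathcal E(\gamma)/\beta}$, where
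$$\mathcal E(\gamma)=2\pi^2\|q\|^2+2\pi t\langle\sigma,\nabla G_Nq\rangle+\frac{t^2}2\|\nabla^*\sigma\|^2+a|\sigma| .\tag{4.4}$$
For leading polymers there is equality, up to a factor $2$. Note that $a\ge3t/d$. Let $\mathcal E_0=2\pi^2G_N(0,0)$ be the energy of $(\delta_x,0)$. By (2.1) and (2.3), $\mathcal E_0<2\pi^2\cdot0.8/d$.

*Step 1: a general lower bound.* Let $u=\nabla G_Nq$. By (2.2),
$$\sum_eu_e^2=\langle q,G_N(I-P^N)q\rangle\le\|q\|^2 .$$
On each edge with $\sigma_e\neq0$, the inequality between arithmetic and geometric means gives
$$2\pi t|u_e|\le\frac a2+\frac{2\pi^2t^2}a\,u_e^2 .$$
Since $t^2/a\le td/3=1/12$, we obtain
$$\mathcal E(\gamma)\ge0.9\cdot2\pi^2\|q\|^2+\frac a2|\sigma| .\tag{4.5}$$
As $\|q\|^2\ge\sum_xq_x^2/(4d)$, the first claim follows.

*Step 2: charged polymers with $q$ not of the form $\pm\delta_x$.* We check that $\|q\|^2\ge1/d$.

- If $\sum q_x^2\ge4$, this follows from (2.2).
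- If $\sum q_x^2=3$, there are three unit charges and at most two adjacent pairs. So $\langle q,-\Delta q\rangle\le6d+4$, and $\langle q,Pq\rangle\ge\frac32-\frac1d>1$. Then (2.2) gives $\|q\|^2\ge4/(4d)$.
- If $\sum q_x^2=2$, the two charges have the same sign. So $\|q\|^2\ge2G_N(0,0)=2g-o(1)\ge1/d$.

Thus $\mathcal E_0\le0.8\cdot2\pi^2\|q\|^2$, and (4.5) gives $\mathcal E(\gamma)-\mathcal E_0\ge c\,n(\gamma)$. This completes the proof when $\varepsilon=0$, since then $\zeta=0$ unless $\sigma=0$.

*Step 3: unit charges when $\varepsilon=\varepsilon_*$.* By symmetry, take $q=\delta_x$. Call an edge with $\sigma_e\ne0$ *outward* if it joins $x$ to a neighbour $y$ and contributes $\delta_y-\delta_x$ to $\nabla^*\sigma$. Let $j\le2d$ be the number of outward edges, and $j'=|\sigma|-j$.

Consider the contribution of one edge to the second and fourth terms of (4.4). By (2.1) and (2.3), an outward edge contributes
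$$a-\frac{\pi t}d+o(1)=-\frac{3t^2}{5d}+o(1).$$
Any other edge at $x$ contributes at least $a$. An edge not containing $x$ has $|u_e|<0.3/d$, so it contributes at least $a-0.6\pi t/d\ge t/d$.

If $j'\ge1$, we drop the third term of (4.4). Since $2d\cdot\frac{3t^2}{5d}=\frac{0.3\,t}d$, we get
$$\mathcal E(\gamma)-\mathcal E_0\ge\frac{(j'-0.3)\,t}d-o(1)\ge\frac{j't}{2d}.\tag{4.6}$$

If $j'=0$, let $y_1,\dots,y_j$ be the far endpoints of the outward edges. We have $2g-2G(e_1)=1/d$ and $g-2G(e_1)=1/d-g>0.2/d$. Therefore
$$\|\nabla^*\sigma\|^2=\frac jd+\sum_{i\ne i'}\big(g-2G(e_1)+G(y_i-y_{i'})\big)+o(1)\ \ge\ \frac jd+\frac{j(j-1)}{5d}-o(1).$$
With $\delta:=t^2/(10d)$, this gives
$$\mathcal E(\gamma)-\mathcal E_0\ge\delta\,j(j-2)-o(1),\tag{4.7}$$
with equality up to $o(1)$ when $j\le1$.

So the leading polymers, for which $j=1$ and $j'=0$, have energy $\mathcal E_0-\delta+o(1)$. By (4.6), (4.7) and Step 2, every other charged polymer has an energy that exceeds this by at least $c\,n(\gamma)$. Here we used that $n(\gamma)\le1+2d+j'$ for unit charges. The factor $2$ is absorbed by decreasing $c$. ∎

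### 4.3. The effective potential changes sign

Let $(\kappa,t',z')=(1,\,0,\,2z)$ if $\varepsilon=0$, and $(\kappa,t',z')=(-1,\,t,\,4dz)$ if $\varepsilon=\varepsilon_*$. Define
$$W(\psi):=\frac1{2d}\sum_{x\in\mathbb T}\sum_{y\sim x}\cos\big(2\pi\psi_x+t'(\psi_y-\psi_x)\big).$$
By (4.2), the weights of the leading polymers add up to $\kappa z'W(\psi)$.

**Proposition 4.4.** *For $\beta$ small enough, uniformly in $L$, $\psi$ and $\alpha\in\mathbb R$,*
$$\log\frac{F(\psi+\alpha)}{F(\psi)}=\kappa z'\big(W(\psi+\alpha)-W(\psi)\big)+O\big(z\,e^{-c/\beta}L^d\big).$$

*Proof.* Let $c_0$ be the constant of Lemma 4.3. Take $b(\gamma)=\vartheta\,n(\gamma)$ with $\vartheta=e^{-c_0/(2\beta)}$. Since $N$ is polynomial in $1/\beta$, (4.3) gives, for small $\beta$,
$$\sum_{\gamma\nsim\gamma'}|\zeta(\gamma)|e^{b(\gamma)}\le2n(\gamma')(2N+1)^d\sum_{n\ge1}\big(eN^Ce^{-c_0/\beta}\big)^n\le b(\gamma').$$
So Theorem 2.2 applies, and $\log F$ is the real part of the cluster series. We sort the terms of this series into three groups.

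The terms containing only uncharged polymers take the same value at $\psi$ and at $\psi+\alpha$.

The terms with $k=1$ and a leading polymer add up to $\kappa z'W$.

By (2.4) and the symmetry of $u_k$, the sum of the moduli of all remaining terms is at most
$$\sum_{\gamma\text{ leading}}z\,(e^{b(\gamma)}-1)+\sum_{\substack{\gamma\text{ charged,}\\ \text{not leading}}}|\zeta(\gamma)|e^{b(\gamma)}\ \le\ CzL^d\Big(\vartheta+\sum_{n\ge1}\big(eN^Ce^{-c_0/\beta}\big)^n\Big).$$
This is $O(ze^{-c/\beta}L^d)$. ∎

### 4.4. Proof of Proposition 4.1

Let $\nu$ be a flat state with mean $m$. Let $\mathbb P$ and $\mathbb Q$ be the laws of $\psi$ in (4.1) when $\phi\sim\mu_L^{\rm per}$ and $\phi\sim\nu_L$ respectively. The same independent noise is used in both cases, so Lemma 3.6 gives
$$\mathrm D(\mathbb Q\,|\,\mathbb P)\le\mathrm D(\nu_L\,|\,\mu_L^{\rm per})=O(L^{d-1}).$$

Fix $\alpha\in\mathbb R$ and let $Y=\log F(\psi+\alpha)-\log F(\psi)$, a bounded random variable. The Gaussian factor in Lemma 4.2 is invariant under $\psi\mapsto\psi+\alpha$. Hence $\mathbb E_{\mathbb P}[e^Y]=1$, and the entropy inequality yields
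$$\mathbb E_{\mathbb Q}[Y]\le\mathrm D(\mathbb Q\,|\,\mathbb P)+\log\mathbb E_{\mathbb P}[e^Y]=O(L^{d-1}).\tag{4.8}$$

Now compute the left-hand side, using the actual heights under $\nu$ as the representative of $\phi$. If $x$ is at distance greater than $N$ from the boundary of $\Lambda_L$, then $(P^N\phi)_x$ is the same on $\mathbb T$ as on $\mathbb Z^d$. By (3.2) and (2.3),
$$\mathbb E_{\mathbb Q}\big[(\psi_x-m)^2\big]\le\frac K{\beta\sqrt N}+\frac{(P^NG)(0,0)}\beta\le C\beta^{1/2}.$$
Since the cosine is Lipschitz, it follows that
$$\limsup_{L\to\infty}\Big|L^{-d}\,\mathbb E_{\mathbb Q}[W(\psi+\alpha)]-\cos2\pi(m+\alpha)\Big|\le C\beta^{1/4}.$$

Insert this and Proposition 4.4 into (4.8), divide by $z'L^d$, and let $L\to\infty$. Note that $z'$ does not depend on $L$. We obtain
$$\kappa\cos2\pi(m+\alpha)-\kappa\cos2\pi m\le C\beta^{1/4}.$$
Choosing $\alpha$ so that the first term equals $1$ gives $\kappa\cos2\pi m\ge1-C\beta^{1/4}$. As $m\in[0,1/2]$, this is the claim. ∎

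## 5. Proofs of the main theorems

Choose $\beta_0$ so small that $V_\varepsilon\in\mathcal V_\beta$ for $\varepsilon\le\varepsilon_*$, and that Proposition 4.1 holds with an error $C\beta^{1/8}<1/8$.

### 5.1. The gradient remembers the offset

**Lemma 5.1.** *If $V\in\mathcal V_\beta$ has a flat state with mean $m$, then it has an ergodic Gibbs measure with finite variance and mean $m$. The gradient of any such measure is an ergodic minimal gradient Gibbs measure of slope zero, and it determines $m$ modulo $1$.*

*Proof.* For a translation-invariant measure with finite variance, $(P^n\phi)_0$ converges in $L^2$ to the conditional expectation of $\phi_0$ given the invariant $\sigma$-field. For a flat state, (3.2) shows that this limit is the constant $m$. So almost every ergodic component is a Gibbs measure with finite variance and mean $m$.

The gradient of such a measure is ergodic and has slope zero. It is minimal by Lemma 3.6. Finally, $(P^n\phi)_0-\phi_0$ is a function of the gradient. It converges in $L^2$ to $m-\phi_0$, which belongs to $m+\mathbb Z$. ∎

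### 5.2. Proof of Theorem 1.1

Let $(V^{(u)})_{u\in[0,1]}$ be any pointwise continuous path in $\mathcal V_\beta$ from $V_0$ to $V_{\varepsilon_*}$, for instance $V^{(u)}=V_{u\varepsilon_*}$. By Proposition 3.5(i), each $V^{(u)}$ has a flat state.

Suppose first that some $V^{(u)}$ has a flat state with mean $m\in(0,1/2)$. Lemma 5.1 gives an ergodic Gibbs measure with mean $m$. Its image under $\phi\mapsto-\phi$ is an ergodic Gibbs measure with mean $-m$. Since $m\not\equiv-m$ modulo $1$, their gradients are distinct. This is case (b).

Otherwise, every flat state along the path has mean $0$ or $1/2$. For $m\in\{0,1/2\}$, let
$$A_m=\{u\in[0,1]:\ V^{(u)}\text{ has a flat state with mean }m\}.$$
These two sets cover $[0,1]$, and they are closed by Proposition 3.5(ii). By Proposition 4.1, $0\in A_0$ and $1\in A_{1/2}$. As $[0,1]$ is connected, some $u$ belongs to both. Lemma 5.1 then gives case (a). ∎

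### 5.3. Proof of Theorem 1.3

By Proposition 3.5(i), every limit point of $\mu_S^+(\phi_0)$ as $S\to\infty$ is the mean of a flat state for $V_{\varepsilon_*}$. By Proposition 4.1, it is at least $\frac12-C\beta^{1/8}$. Hence $\mu_S^+(\phi_0)\ge\frac12-2C\beta^{1/8}>0$ for all large $S$. The statement for $\mu_S^-$ follows by symmetry. ∎

## 6. Open questions

### 6.1. The nature of the transition

Our argument does not decide between cases (a) and (b) of Theorem 1.1. Heuristically, once the coefficient of $\cos2\pi\psi$ has been tuned to zero, the coefficient of $\cos4\pi\psi$ takes over. A positive sign should give a first-order jump between the offsets $0$ and $1/2$. A negative sign should give a whole interval of potentials with broken up-down symmetry.

**Question 1.** Which of the two occurs along (1.1)? Can one fixed convex potential have arbitrarily many phases of slope zero?

### 6.2. Other slopes

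At a rational slope with denominator $n$, the first relevant harmonic should be $\cos2\pi n\psi$, and its sign could change in the same way. The missing ingredients are a version of Section 3 for tilted surfaces, and an expansion that resolves this smaller harmonic.

**Question 2.** Does uniqueness fail, for a suitable convex potential, at every rational slope in $d\ge3$? Can it fail for the integer-valued Gaussian free field itself?

## References

- [ADC21] M. Aizenman and H. Duminil-Copin. Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models. *Ann. of Math.* 194 (2021).
- [AGP26] A. Adhikari, R. Gheissari and R. Peled. On the rigidity of sloped height functions in $d\ge3$ and non-crossing surfaces. arXiv:2609.01499.
- [dNR89] M. den Nijs and K. Rommelse. Preroughening transitions in crystal surfaces and valence-bond phases in quantum spin chains. *Phys. Rev. B* 40 (1989).
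- [FS81] J. Fröhlich and T. Spencer. The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. *Comm. Math. Phys.* 81 (1981).
- [FSS76] J. Fröhlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. *Comm. Math. Phys.* 50 (1976).
- [FV17] S. Friedli and Y. Velenik. *Statistical Mechanics of Lattice Systems.* Cambridge University Press, 2017.
- [Geo11] H.-O. Georgii. *Gibbs Measures and Phase Transitions*, 2nd ed. De Gruyter, 2011.
- [GM82] M. Göpfert and G. Mack. Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant. *Comm. Math. Phys.* 82 (1982).
- [HKS21] D. Halikias, B. Klartag and B. Slomka. Discrete variants of Brunn–Minkowski type inequalities. *Ann. Fac. Sci. Toulouse Math.* 30 (2021).
- [KL19] B. Klartag and J. Lehec. Poisson processes and a log-concave Bernstein theorem. *Studia Math.* 247 (2019).
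- [KP86] R. Kotecký and D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986).
- [KS82] R. Kotecký and S. Shlosman. First-order phase transitions in large entropy lattice models. *Comm. Math. Phys.* 83 (1982).
- [MP26] M. Mihailescu and R. Peled. Entropic repulsion to the middle layer. arXiv:2609.07578.
- [Pel17] R. Peled. High-dimensional Lipschitz functions are typically flat. *Ann. Probab.* 45 (2017).
- [PS20] R. Peled and Y. Spinka. Long-range order in discrete spin systems. arXiv:2010.03177.
- [She05] S. Sheffield. *Random Surfaces.* Astérisque 304 (2005).
- [Uel04] D. Ueltschi. Cluster expansions and correlation functions. *Mosc. Math. J.* 4 (2004).
- [Wat39] G. N. Watson. Three triple integrals. *Quart. J. Math.* 10 (1939).
- [WP96] P. B. Weichman and A. Prasad. Zippering and intermeshing: novel phase diagrams for interfaces and films. *Phys. Rev. Lett.* 76 (1996).
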